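# A short proof of Sharp's theorem on low-energy α-harmonic maps into the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp classified the α-harmonic maps from a surface Σ of positive genus to $S^2$ whose α-energy is at most slightly above $|\Sigma|+4\pi$, and determined the scale and position of the bubble in degree $\pm1$. We give a short, self-contained proof. It uses neither a no-neck theorem nor a finite-dimensional reduction, and it removes the logarithmic and small-power losses from all of Sharp's estimates.

## 1. Introduction

### 1.1 Setting

Let $(\Sigma,g)$ be a closed oriented surface of positive genus, either flat with area $1$ or of constant curvature $-1$. For $\alpha>1$, a map $u:\Sigma\to S^2$ is *α-harmonic* if it is a critical point of the Sacks–Uhlenbeck energy
$$E_\alpha(u)=\frac12\int_\Sigma(2+|\nabla u|^2)^\alpha .$$
Throughout, $\varepsilon=\alpha-1$.

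Let $\iota$ be half the injectivity radius. Around each $a\in\Sigma$ there is a holomorphic coordinate $x=x_a$, defined for $|x|<4r$, with $x(a)=0$ and $g=\sigma|dx|^2$. Here

- in the flat case, $\sigma=1$ and $4r=\iota$, and the coordinates $x_a$ are translates of one another;
- in the hyperbolic case, $\sigma=4(1-|x|^2)^{-2}$ and $4r=\tanh\iota$.

Given an $L^2$-orthonormal basis $\{\beta_n\}$ of holomorphic one-forms, put
$$\mathcal J(a)=-2\pi\,\sigma(0)\sum_n|\beta_n(a)|_g^2 .$$

We recall the model maps of [MRS, Ru, Sh] in complex notation. Identify $\mathbb R^3=\mathbb C\times\mathbb R$, and set
$$\Pi(y)=\frac{(2y,\,1-|y|^2)}{1+|y|^2},\qquad S=\Pi(\infty)=(0,-1).$$
Let $G$ be the Green function, $-\Delta_pG(p,q)=2\pi\delta_q-2\pi/|\Sigma|$. Differentiating in the coordinate $x_a(q)=q^1+iq^2$, put
$$\Gamma(p)=(\partial_{q^1}+i\partial_{q^2})G(p,q)\big|_{q=a}+\text{const}.$$
This function is harmonic on $\Sigma\setminus\{a\}$ and depends smoothly on $a$ and the coordinate. Near $a$,
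$$\Gamma=1/\bar x+j(x)$$
with $j$ harmonic. The constant is chosen so that $j(0)=0$.

Fix a radial cut-off $\chi\in C_c^\infty(\{|x|<2r\},[0,1])$ that equals $1$ for $|x|\le r$. Define
$$\tilde z=\chi\cdot\big(\Pi(\lambda x)+(2j/\lambda,0)\big)+(1-\chi)\,(2\Gamma/\lambda,-1),\qquad z_{\lambda,a}=\tilde z/|\tilde z|,$$
$$\mathcal Z=\{Rz_{\lambda,a}:\ R\in O(3),\ a\in\Sigma,\ \lambda>1\}.$$
Parameters for which $\tilde z$ has a zero are omitted; there are none for large $\lambda$. Rotating the coordinate only changes $R$. For $z=Rz_{\lambda,a}$, write $d_a=\operatorname{dist}_g(\cdot,a)$ and
$$\|f\|_z^2=\int_\Sigma|\nabla f|^2+\rho_z^2|f|^2,\qquad \rho_z=\frac{\lambda}{1+\lambda^2\min(d_a,\iota)^2}.$$

**Theorem.** *There are $\alpha_0>1$, $\delta>0$ and $C<\infty$, depending only on $\Sigma$, with the following property. If $1<\alpha\le\alpha_0$ and $u:\Sigma\to S^2$ is α-harmonic with $E_\alpha(u)\le|\Sigma|+4\pi+\delta$, then one of the following holds.*

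1. *$\deg u=0$ and $\|\nabla u\|_{L^\infty}\le C$.*
2. *$\deg u=\pm1$, the infimum of $\|u-z\|_z$ over $z\in\mathcal Z$ is attained, and every minimiser $z=Rz_{\lambda,a}$ satisfies*
$$|\varepsilon+\lambda^{-2}\mathcal J(a)|\le C\varepsilon^{3/2},\qquad |\nabla\mathcal J(a)|\le C\varepsilon^{1/2},\tag{1.1}$$
$$\|u-z\|_{W^{1,2\alpha}}+\|u-z\|_{L^\infty}\le C\varepsilon,\qquad \|\nabla(u-z)\|_{L^\infty}\le C\varepsilon^{1/2}.\tag{1.2}$$

### 1.2 Previous results

The classification is due to Sharp [Sh, Theorems 1.3 and 1.4]. The table compares his bounds with ours. In his last two bounds, $s\in[1,\infty)$ is arbitrary and the constant depends on $s$.

| Quantity | [Sh] | This paper |
|---|---|---|
| $\lvert\varepsilon+\lambda^{-2}\mathcal J(a)\rvert$ | $\varepsilon^{3/2}\lvert\log\varepsilon\rvert$ | $\varepsilon^{3/2}$ |
| $\lvert\nabla\mathcal J(a)\rvert$ | $\varepsilon^{1/2}\lvert\log\varepsilon\rvert$ | $\varepsilon^{1/2}$ |
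| $\lVert u-z\rVert_{W^{1,2\alpha}}$ | $\varepsilon\lvert\log\varepsilon\rvert$ | $\varepsilon$ |
| $\lVert u-z\rVert_{L^\infty}$ | $\varepsilon^{1-1/s}\lvert\log\varepsilon\rvert$ | $\varepsilon$ |
| $\lVert\nabla(u-z)\rVert_{L^\infty}$ | $\varepsilon^{1/2-1/s}\lvert\log\varepsilon\rvert$ | $\varepsilon^{1/2}$ |

Sharp's proof is the only one I know of. It is a finite-dimensional reduction following Malchiodi–Rupflin–Sharp [MRS] and Rupflin [Ru], and it needs:

- the energy identity and no-neck theorem of Li–Zhu [LZ];
- Rupflin's uniform spectral gap and her nearest-point lemmas;
- expansions of $\partial_\lambda E_\alpha$ and $\nabla_aE_\alpha$ along $\mathcal Z$;
- estimates for the first and second variations of $E_\alpha$ on and near $\mathcal Z$.

Roberts [Ro] has since applied the same scheme to a fourth-order regularisation. Related quantitative results for concentrating degree-one maps are in [RW, W]. For spherical domains, see [LMM, GZ].

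### 1.3 What is new

Our proof needs none of the four ingredients above and never differentiates a model with respect to its parameters. It has two main steps.

1. An elementary inequality (Lemma 3) compares two sphere-valued maps in $W^{1,q}$ with $q<2$. Comparing $u$ with a constant replaces the neck analysis. Comparing $u$ with a model reduces the estimate of $u-z$ to Liouville's theorem.
2. One Pohozaev identity, evaluated by a residue, gives both estimates in (1.1).

Besides standard linear estimates, we quote only two classical facts about harmonic maps:

- α-harmonic maps are smooth for α near $1$ [SU, Proposition 2.3].
- A finite-energy harmonic map $\omega:\mathbb C\to S^2$ extends to a holomorphic or antiholomorphic map of the Riemann sphere. In particular, $\int|\nabla\omega|^2=8\pi|\deg\omega|$. See [SU, Theorem 3.6] and [EL, §11].

Several ideas are borrowed. The conservation law (2.1) is also the basis of [LZ]. Using such a law in $L^q$, $q<2$, after subtracting a constant comes from the regularity proof of Chang–Wang–Yang [CWY]. Blowing up a normalised error and then applying a Pohozaev identity is familiar from Liouville-type equations [CL]. Pohozaev identities for α-harmonic maps appear in [LW].

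## 2. Preliminaries

Write $\Sigma_\mu=(\Sigma,\mu^2g)$ for $\mu\ge1$. The notation $A\simeq B$ means $C^{-1}B\le A\le CB$.

### 2.1 The equation

Put $H=(2+|\nabla u|_g^2)^\varepsilon\ge1$ and $\tau(v)=\Delta v+|\nabla v|^2v$. The Euler–Lagrange equation is
$$\operatorname{div}(H\nabla u)+H|\nabla u|^2u=0.$$
Taking the cross product with $u$, or expanding the divergence, gives
$$\operatorname{div}(H\,u\times\nabla u)=0,\qquad |\tau(u)|\le2\varepsilon|\nabla^2u|.\tag{2.1}$$
Both statements hold on every $\Sigma_\mu$, with the same function $H$.

### 2.2 Linear estimates

For an $\mathbb R^3$-valued one-form $\theta$ and $1/q+1/q'=1$, define the seminorm
$$[\theta]_q=\sup\Big\{\int\langle\theta,\nabla\varphi\rangle:\ \varphi\in C^\infty(\Sigma,\mathbb R^3),\ \|\nabla\varphi\|_{q'}\le1\Big\}.$$
It is at most $\|\theta\|_q$, and it vanishes if $\operatorname{div}\theta=0$. The Hodge projection onto exact forms is bounded on $L^{q'}$ [Sc]. By duality,
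$$\|\nabla f\|_q\le C_q[\nabla f]_q\qquad(1<q<\infty).\tag{2.2}$$
With $f_\Sigma$ denoting the mean, the Sobolev, Morrey and Gagliardo–Nirenberg inequalities give
$$\begin{gathered}\|f-f_\Sigma\|_4\le C\|\nabla f\|_{4/3},\qquad |f(p)-f(a)|\le C\operatorname{dist}(p,a)^{1/3}\|\nabla f\|_3,\\ \operatorname{osc}f\le C\|\nabla f\|_{3/2}^{3/4}\,\|\nabla f\|_\infty^{1/4}.\end{gathered}\tag{2.3}$$
The inequalities (2.2) and (2.3) are scale invariant, so they hold on $\Sigma_\mu$ with constants independent of $\mu$.

Let $\|f\|_*$ be the supremum of the $L^4$ norms of $f$ over the unit balls of $\Sigma_\mu$. The interior $W^{2,4}$ estimate [GT, Theorem 9.11] and interpolation give, uniformly in $\mu$ and for every $t>0$,
$$\|\nabla^2f\|_*\le C(\|\Delta f\|_*+\|f\|_\infty),\qquad \|\nabla f\|_\infty\le t\|\nabla^2f\|_*+C_t\|f\|_\infty.\tag{2.4}$$
For small $\varepsilon$, the term $2\varepsilon|\nabla^2u|$ in (2.1) can be absorbed. Thus, on $\Sigma_\mu$,
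$$\|\nabla u\|_\infty\le C\quad\Longrightarrow\quad\|\nabla^2u\|_*\le C',\quad\|\tau(u)\|_*\le C'\varepsilon.\tag{2.5}$$
In particular, a gradient bound gives local compactness in $C^1$, and limits as $\varepsilon\to0$ are harmonic.

### 2.3 The models

Let $z=z_{\lambda,a}$ with $\lambda$ large, and put
$$y=\lambda x,\qquad s=1+\lambda d_a,\qquad D=\{|x|<r\}.$$
Then $s\le C\lambda$, and $\int_{\Sigma_\lambda}s^{-t}\le C_t$ for $t>2$. Since $\rho_z\simeq\lambda s^{-2}$,
$$\|f\|_z\simeq\|\nabla f\|_{L^2(\Sigma_\lambda)}+\|s^{-2}f\|_{L^2(\Sigma_\lambda)}.\tag{2.6}$$

**Lemma 1.** *On $\Sigma_\lambda$ we have*
$$|z-S|\le Cs^{-1},\qquad|\nabla z|\le Cs^{-2},\tag{2.7}$$
$$s^{-1}|z-\Pi(y)|+|\nabla(z-\Pi(y))|\le C\lambda^{-2}\quad\text{on }D,\tag{2.8}$$
$$\|\tau(z)\|_\infty+[z\times\nabla z]_{3/2}\le C\lambda^{-2}.\tag{2.9}$$
*In the original metric,*
$$z=(2\Gamma/\lambda,-1)+O(\lambda^{-2})\quad\text{in }C^1(\Sigma\setminus D,g).\tag{2.10}$$

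*Proof.* We first show that, on $\Sigma_\lambda$,
$$|\tilde z|^2=1+O(\lambda^{-2})\ \text{ in }C^1,\qquad|\tilde z\times\Delta\tilde z|\le C\lambda^{-2}s^{-3}.\tag{2.11}$$

On $D$ we have $\tilde z=\Pi(y)+e$, where $e=(2j/\lambda,0)$ is harmonic, $|e|\le C\lambda^{-2}s$ and $|\nabla e|\le C\lambda^{-2}$. Also $|\Pi-S|\le Cs^{-1}$, $|\nabla\Pi|\le Cs^{-2}$ and $\Delta\Pi=-|\nabla\Pi|^2\Pi$. So (2.11) follows there from
$$|\tilde z|^2-1=2e\cdot(\Pi-S)+|e|^2,\qquad\tilde z\times\Delta\tilde z=e\times\Delta\Pi.$$

Outside $D$ we have $s\simeq\lambda$ and
$$\tilde z=\Big(\frac{2\Gamma}\lambda,-1\Big)+\frac{2\chi}{1+\lambda^2|x|^2}\Big(-\frac1{\lambda\bar x},\,1\Big)=\Big(\frac{2\Gamma}\lambda+O(\lambda^{-3}),\ -1+O(\lambda^{-2})\Big)$$
in $C^2(g)$. As $\Gamma$ is harmonic, $\tilde z\times\Delta_g\tilde z=O(\lambda^{-3})$. This gives (2.11) outside $D$, and also (2.10).

These formulas show that $\tilde z$ satisfies (2.7) and (2.8). By (2.11), so does $z$.

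Finally, $z\times\nabla z=|\tilde z|^{-2}\tilde z\times\nabla\tilde z$ and $|\tau(z)|=|\operatorname{div}(z\times\nabla z)|$, so (2.11) bounds $\tau(z)$. The forms $z\times\nabla z$ and $\tilde z\times\nabla\tilde z$ differ by $O(\lambda^{-2}s^{-2})$, which is $O(\lambda^{-2})$ in $L^{3/2}$. If $\|\nabla\varphi\|_3\le1$, Morrey's inequality gives
$$\Big|\int\langle\tilde z\times\nabla\tilde z,\nabla\varphi\rangle\Big|=\Big|\int(\tilde z\times\Delta\tilde z)\cdot(\varphi-\varphi(a))\Big|\le C\lambda^{-2}\int s^{-8/3}\le C\lambda^{-2}.$$
This proves (2.9). ∎

## 3. Finding the bubble

If the Theorem were false, there would be counterexamples $u_k$ for $\alpha_0=1+1/k$, $\delta=1/k$ and $C=k$. It therefore suffices to consider a sequence of $\alpha_k$-harmonic maps with
$$\alpha_k\to1,\qquad\limsup E_{\alpha_k}(u_k)\le|\Sigma|+4\pi,$$
and to prove the conclusions along a subsequence, for any given choice of minimisers, with constants independent of $k$. We usually omit the index $k$, and we pass to subsequences freely.

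Put
$$M=\max_\Sigma|\nabla u|_g,\qquad\kappa=\varepsilon+M^{-2}.$$
Since $E_\alpha(u)=\int(H+\frac12H|\nabla u|^2)$,
$$\int|\nabla u|^2\le\int H|\nabla u|^2\le8\pi+o(1).\tag{3.1}$$

**Definition.** Suppose $M\to\infty$. A sequence of models $z=Rz_{\lambda,a}$ is *matched* to $u$ if:

- **(a)** $\lambda\simeq M$;
- **(b)** $R^{-1}u\to\Pi$ in $C^1_{\rm loc}(\mathbb C)$ in the coordinate $y=\lambda x_a$;
- **(c)** $|u-z|\le C\kappa$ at three points whose $y$-coordinates converge to three distinct points of $\mathbb C$.

**Lemma 2.** *Along a subsequence, either $\deg u=0$ and $M$ is bounded, or $\deg u=\pm1$ and $M\to\infty$. In the second case, $\max H\to1$ and a matched sequence exists.*

*Proof.* The two functions $|\nabla u|^2\pm2\operatorname{Jac}u$ are nonnegative, and (3.1) gives
$$\int\big(|\nabla u|^2\pm2\operatorname{Jac}u\big)\le8\pi(1\pm\deg u)+o(1).\tag{3.2}$$
Hence $|\deg u|\le1$.

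Suppose that $M$ is bounded and $\deg u=\pm1$. By (2.5), $u$ converges in $C^1$. By (3.2), the limit is a holomorphic or antiholomorphic map of degree $\pm1$. This is impossible in positive genus.

Suppose now that $M\to\infty$. Choose $p$ with $|\nabla u(p)|_g=M$, and use the coordinate $w=Mx_p$. By (2.5) and (3.1), $u$ converges in $C^1_{\rm loc}(\mathbb C)$ to a nonconstant harmonic map $\omega$ with $\int|\nabla\omega|^2\le8\pi$. So $\omega$ is a conformal diffeomorphism $\mathbb C\cup\{\infty\}\to S^2$. One of the integrals $\int(|\nabla\omega|^2\pm2\operatorname{Jac}\omega)$ equals $16\pi$, and (3.2) forces $\deg u\ne0$.

On $\{|w|\le L\}$ we have $|\nabla u|_g\ge c_LM$ for some $c_L\in(0,1]$, and hence $H\ge c_L^{2\varepsilon}\max H$. By (3.1),
$$\limsup(\max H)\int_{|w|\le L}|\nabla\omega|^2\le8\pi.$$
Letting $L\to\infty$ gives $\max H\to1$.

Let $\omega_k$ be the conformal diffeomorphism that has the orientation of $\omega$ and agrees with $u_k$ at $w=0,1,-1$. Then $\omega_k\to\omega$. A Möbius map fixing $\infty$ is affine, so we can write
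$$\omega_k(w)=R\,\Pi(\mu(w-w_0)),$$
with parameters $(R,\mu,w_0)$ converging in $O(3)\times(0,\infty)\times\mathbb C$.

Put $\lambda=\mu M$, and let $a$ be the point with $x_p(a)=x_0:=w_0/M$. We may take $x_a=x_p-x_0$ in the flat case, and $x_a=(x_p-x_0)/(1-\bar x_0x_p)$ in the hyperbolic case. In both cases,
$$y=\mu(w-w_0)+O(M^{-2})\quad\text{in }C^1_{\rm loc}.$$
Together with (2.8), this shows that $Rz_{\lambda,a}$ is matched. ∎

## 4. The comparison estimate

**Lemma 3.** *Let $u,v:\Sigma_\mu\to S^2$ be any smooth maps, and let $\zeta=u-v$, $c\in S^2$ and $1<q<\infty$. Then*
$$\|\nabla\zeta\|_q\le C_q\Big(\big\|\,|u-c||\nabla\zeta|+|\zeta||\nabla v|\,\big\|_q+[u\times\nabla u]_q+[v\times\nabla v]_q\Big).$$

*Proof.* Put $F=|u-c||\nabla\zeta|+|\zeta||\nabla v|$. The identities
$$u\cdot\nabla\zeta+\zeta\cdot\nabla v=0,\qquad u\times\nabla\zeta+\zeta\times\nabla v=u\times\nabla u-v\times\nabla v$$
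give
$$|c\cdot\nabla\zeta|\le F,\qquad|\nabla(c\times\zeta)-(u\times\nabla u-v\times\nabla v)|\le F.$$
Apply (2.2) to $c\times\zeta$, and use $|\nabla\zeta|\le|c\cdot\nabla\zeta|+|\nabla(c\times\zeta)|$. ∎

**Proposition 4.** *If $z$ is matched to $u$, then on $\Sigma_\lambda$*
$$\|u-z\|_\infty+\|\nabla(u-z)\|_p\le C\kappa\qquad\text{uniformly for }\tfrac32\le p\le\infty.$$
*In particular, $\|u-z\|_z\le C\kappa$ by (2.6).*

*Proof.* We work on $\Sigma_\lambda$, where $|\nabla u|\le M/\lambda\le C$. We may assume $R=I$. Put $\zeta=u-z$ and $N=\|\zeta\|_\infty$.

**Step 1: comparison with a constant.** By (b), (3.1) and $\int|\nabla\Pi|^2=8\pi$,
$$\lim_{L\to\infty}\limsup_{k\to\infty}\|\nabla u\|_{L^2(s>L)}=0.\tag{4.1}$$
The function $h=H/\max H$ tends to $1$ uniformly by Lemma 2. The conservation law in (2.1) gives
$$[u\times\nabla u]_q=[(1-h)\,u\times\nabla u]_q\le\|(1-h)\nabla u\|_q.\tag{4.2}$$

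Let $c\in S^2$ be a point nearest to the mean $u_\Sigma$. Then $|u-c|\le2|u-u_\Sigma|$, so $\|u-c\|_4\le C\|\nabla u\|_{4/3}$. Apply Lemma 3 with $v\equiv c$ and $q=4/3$. Splitting the surface at $s=L$ and using Hölder's inequality, we get
$$\|\nabla u\|_{4/3}\le C_L+C\big(\|\nabla u\|_{L^2(s>L)}+\|1-h\|_\infty\big)\|\nabla u\|_{4/3}.$$
For a large fixed $L$ and all large $k$, the last term can be absorbed. Thus
$$\|\nabla u\|_{4/3}\le C.\tag{4.3}$$

This has two consequences. First, $\nabla\zeta$ is bounded in $L^{4/3}$ and $L^\infty$, and it tends to $0$ in $L^2$ by (b), (4.1) and Lemma 1. Hence it tends to $0$ in $L^{3/2}$, and $\operatorname{osc}\zeta\to0$ by (2.3). As $\zeta(a)\to0$, we obtain $N\to0$.

Second, wherever $\nabla u\neq0$,
$$0\le1-h\le-\log h=\varepsilon\log\frac{2+M^2}{2+\lambda^2|\nabla u|^2}\le2\varepsilon\log\frac{M}{\lambda|\nabla u|}\le C\varepsilon|\nabla u|^{-1/9}.$$
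So (4.2) and (4.3) give
$$[u\times\nabla u]_{3/2}\le C\varepsilon\|\nabla u\|_{4/3}^{8/9}\le C\varepsilon.\tag{4.4}$$

**Step 2: comparison with the model.** Apply Lemma 3 with $v=z$, $c=S$ and $q=3/2$, using (2.9) and (4.4). By (2.7), for every $t>0$,
$$|u-S|\le N+Cs^{-1}\le N+t+C_ts^{-2}.$$
Fixing $t$ small and absorbing the terms containing $N+t$, we obtain
$$\|\nabla\zeta\|_{3/2}\le C\big\|s^{-2}(|\zeta|+|\nabla\zeta|)\big\|_{3/2}+C\kappa.\tag{4.5}$$

Also,
$$\Delta\zeta=\tau(u)-\tau(z)-|\nabla u|^2u+|\nabla z|^2z.$$
By (2.5) and (2.9), $\|\Delta\zeta\|_*\le C(\kappa+N+\|\nabla\zeta\|_\infty)$. Hence (2.4) gives
$$\|\nabla\zeta\|_\infty+\|\nabla^2\zeta\|_*\le C(N+\kappa).\tag{4.6}$$
In view of (4.5), (4.6) and Hölder's inequality, it remains to prove $N\le C\kappa$.

**Step 3: Liouville's theorem.** Suppose instead that $\kappa/N\to0$ along a subsequence. By (4.6), in the coordinate $y$,
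$$\zeta/N\to W\quad\text{in }C^1_{\rm loc}(\mathbb C),\qquad|W|+|\nabla W|\le C.$$
By (c), $W$ has three distinct zeros. By (2.8), also $(u-\Pi)/N\to W$ in $C^1_{\rm loc}$.

On compact sets, write $u=\Pi\circ V$. Then $V\to y$ and $(V-y)/N\to\xi$ in $C^1_{\rm loc}$, where $W=d\Pi_y(\xi)$. The map $d\Pi_y$ multiplies lengths by $2/(1+|y|^2)$, and $|\nabla^2\Pi|\le C/(1+|y|^2)$. Therefore
$$|\xi|+|\nabla\xi|\le C(1+|y|^2).\tag{4.7}$$
In stereographic coordinates, the bound $\|\tau(u)\|_*\le C\varepsilon$ gives
$$V_{y\bar y}-\frac{2\bar V\,V_y}{1+|V|^2}\,V_{\bar y}=O(\varepsilon)\quad\text{in }L^4_{\rm loc}.$$
Divide by $N$. Since $V_{\bar y}/N\to\xi_{\bar y}$, we obtain, in the sense of distributions,
$$\xi_{y\bar y}=\frac{2\bar y}{1+|y|^2}\,\xi_{\bar y},\qquad\text{that is,}\qquad\partial_y\Big(\frac{\xi_{\bar y}}{(1+|y|^2)^2}\Big)=0.$$
The function in parentheses is antiholomorphic and tends to $0$ at infinity by (4.7), so it vanishes. Thus $\xi$ is entire, and by (4.7) it is a polynomial of degree at most two. It has three zeros, so $\xi=0$ and $W=0$.

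Now consider the weighted norm in (4.5). Its part over $\{s\le L\}$ is $o(N)$ for each $L$. Its part over $\{s>L\}$ is at most $CNL^{-2/3}$, by (4.6). Hence $\|\nabla\zeta\|_{3/2}=o(N)$. By (2.3) and (4.6),
$$N\le|\zeta(a)|+\operatorname{osc}\zeta=o(N),$$
a contradiction. ∎

## 5. The nearest model

From now on we are in the second case of Lemma 2.

**Lemma 5.** *For large $k$, the infimum of $\|u-z\|_z$ over $\mathcal Z$ is attained. Every sequence of minimisers has a matched subsequence.*

*Proof.* Let $z'=R'z_{\lambda',a'}$ be the matched sequence from Lemma 2, and put
$$\mathcal K_k=\{z\in\mathcal Z:\ \|u-z\|_z\le\|u-z'\|_{z'}\}.$$
Take any sequence $z=Rz_{\lambda,a}\in\mathcal K_k$. By Proposition 4, $\|u-z\|_z\le C\kappa\to0$.

First, $\lambda\to\infty$. Otherwise $\rho_z$ is bounded below along a subsequence, so $u-z\to0$ in $L^2(g)$. By Proposition 4 and (2.7), also $u-R'S\to0$ in $L^2(g)$. Thus the $L^2$ distance from $z_{\lambda,a}$ to the constant maps tends to $0$. But for bounded $\lambda$, the third component of $z_{\lambda,a}$ is at least $\frac12$ on a ball of fixed radius about $a$, and it is negative outside $\{|x|<2r\}$. This is a contradiction.

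Next, $\|\nabla z-\nabla z'\|_2\to0$. On the disc $\{|x_{a'}|<1/\lambda'\}$, Lemma 1 shows that the $L^2$ norm of $\nabla z'$ is bounded below, while that of $\nabla z$ is at most $C\lambda/\lambda'$. So $\lambda'\le C\lambda$, and by symmetry $\lambda\le C\lambda'$.

As the sequence was arbitrary, $\lambda\simeq M$ uniformly on $\mathcal K_k$ for large $k$. So for each large $k$ we are minimising a continuous function over a compact set of parameters, and the infimum is attained.

Minimisers lie in $\mathcal K_k$, so they satisfy (a). By (2.6), on $\Sigma_\lambda$,
$$\|u-z\|_{L^2(|y|<L)}\le C_L\kappa\qquad\text{for every }L.$$
Together with (2.8) and the compactness from (2.5), this gives (b). It also gives a point with $|u-z|\le C\kappa$ in each of three fixed disjoint closed discs of the $y$-plane. Passing to a subsequence gives (c). ∎

## 6. The scale and position of the bubble

Let $z$ be a matched sequence of minimisers, and again assume $R=I$ and write $\zeta=u-z$. We now use the original metric $g$. Since the Dirichlet integral is scale invariant, Proposition 4 and (2.7) give
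$$\|\nabla\zeta\|_2\le C\kappa,\qquad|\nabla z|\le C\lambda(1+\lambda d_a)^{-2}.\tag{6.1}$$
Put $\eta=\lambda^{-1}+\varepsilon\log\lambda$. Because $\max H=(2+M^2)^\varepsilon\to1$, we have
$$\eta\to0,\qquad H=1+O(\eta),\qquad\kappa\simeq\varepsilon+\lambda^{-2}\le\eta.$$

### 6.1 The function $\mathcal J$

We need the classical relation between the Green function and the Bergman kernel (compare [MRS, §6]), and we include its proof.

The one-form $\partial\Gamma$ is holomorphic away from $a$ and equals $j_x\,dx$ near $a$. So it extends holomorphically to $\Sigma$. Write $\beta_n=b_n(x)\,dx$ near $a$. By Stokes' theorem,
$$\langle\partial\Gamma,\beta_n\rangle_{L^2}=i\int_\Sigma\partial\Gamma\wedge\bar\beta_n=-i\lim_{t\to0}\oint_{|x|=t}\Gamma\,\bar\beta_n=-2\pi\,\overline{b_n(0)}.$$
Using also $|dx|_g^2=2/\sigma$, we get
$$B(x):=2\Gamma_x=-4\pi\sum_nb_n(x)\overline{b_n(0)},\qquad\mathcal J=-4\pi\,\frac{\sigma(0)}{\sigma(x)}\sum_n|b_n(x)|^2.$$
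As $\nabla\sigma(0)=0$, it follows that
$$B(0)=\mathcal J(a),\qquad B'(0)=\partial_x\mathcal J(a).\tag{6.2}$$
If $\mathcal J(a)=0$, then $\partial\Gamma=0$, and $\bar\Gamma$ is a meromorphic function with a single simple pole. This is impossible in positive genus. Hence $\max_\Sigma\mathcal J<0$.

### 6.2 The Pohozaev identity

Differentiating $E_\alpha(u\circ\Psi_t)$ along the flow $\Psi_t$ of a vector field $X$ gives
$$\int_\Sigma 2\alpha H\,(\nabla_mu\cdot\nabla_nu)\,\nabla^mX^n-H(2+|\nabla u|^2)\operatorname{div}X=0.$$
In the coordinate $x$, take $X=X^1+iX^2=\chi f$, where $f(x)$ is one of the functions $x$, $1$, $i$. Split $\nabla_mu\cdot\nabla_nu$ into its trace-free part and its trace, and use $\int\operatorname{div}X=0$. This gives
$$8\alpha\operatorname{Re}\int H\,(u_x\cdot u_x)\,\chi_{\bar x}f\,d^2x\;+\;\varepsilon\int_\Sigma H|\nabla u|^2\operatorname{div}X\;=\;2\int_\Sigma(H-2^\varepsilon)\operatorname{div}X.\tag{6.3}$$
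Here $u_x=\frac12(\partial_1-i\partial_2)u$, the dot product is complex bilinear, and $d^2x$ is Lebesgue measure. We evaluate the three terms up to $O(\kappa\eta)$.

**First term.** The integrand is supported in $\{r\le|x|\le2r\}$. There, by (2.10) and (6.1),
$$\nabla u=(2\nabla\Gamma/\lambda,0)+O(\kappa)\quad\text{in }L^2.$$
So, up to an error $O(\kappa\eta)$ in $L^1$, the function $\alpha H\,u_x\cdot u_x$ equals
$$4\lambda^{-2}\,\Gamma_x\,(\bar\Gamma)_x=2\lambda^{-2}B(x)\big(-x^{-2}+(\bar j)_x\big).$$
The function $(\bar j)_x$ is holomorphic. If $F$ is meromorphic on $\{|x|<4r\}$ with its only pole at $0$, then $\int\chi_{\bar x}F\,d^2x=-\pi\operatorname{Res}_0F$. Hence the first term of (6.3) is
$$16\pi\lambda^{-2}\operatorname{Re}(fB)'(0)+O(\kappa\eta).$$

**Second term.** By Lemma 1, $\nabla z$ differs from $\mathbf 1_D\nabla(\Pi(\lambda x))$ by $O(\lambda^{-1})$. Together with (6.1), this gives
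$$\int|\nabla u|^2=8\pi+O(\eta),\qquad\int d_a|\nabla u|^2\le C(\lambda^{-1}+\kappa^2)\le C\eta.$$
Since $\operatorname{div}X=2\operatorname{Re}f'(0)+O(d_a)$, the second term is
$$16\pi\varepsilon\operatorname{Re}f'(0)+O(\varepsilon\eta).$$

**Right-hand side.** Using $1-e^{-t}\le t$, we have
$$0\le H-2^\varepsilon\le\varepsilon H\log\big(1+\tfrac12|\nabla u|^2\big)\le C\varepsilon\big(\log(1+|\nabla z|^2)+|\nabla\zeta|^2\big).$$
By (6.1) and the substitution $t\mapsto\lambda^{-1/2}t$,
$$\int_\Sigma\log(1+|\nabla z|^2)\le C\int_0^\infty\log\Big(1+\frac C{\lambda^2t^4}\Big)\,t\,dt\le\frac C\lambda.$$
So the right-hand side of (6.3) is $O(\varepsilon\eta)$.

Altogether,
$$\lambda^{-2}\operatorname{Re}(fB)'(0)+\varepsilon\operatorname{Re}f'(0)=O\big((\varepsilon+\lambda^{-2})\,\eta\big).\tag{6.4}$$

### 6.3 Proof of the Theorem

Lemma 2 gives the alternative for the degree and proves part 1. Lemma 5 gives the existence of a minimiser. It remains to prove (1.1) and (1.2).

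Take $f=x$ in (6.4). By (6.2),
$$\lambda^{-2}\mathcal J(a)+\varepsilon=O\big((\varepsilon+\lambda^{-2})\,\eta\big).$$
Since $\eta\to0$ and $-\mathcal J\simeq1$, this forces $\lambda^{-2}\simeq\varepsilon$. Hence $\kappa\le C\varepsilon$ and $\eta\le C\varepsilon^{1/2}$, and the first estimate in (1.1) follows.

Taking $f=1$ and $f=i$ gives $|B'(0)|\le C\varepsilon^{1/2}$. By (6.2), this is the second estimate in (1.1).

Finally, scaling Proposition 4 back to the metric $g$ gives
$$\|u-z\|_{L^\infty}\le C\varepsilon,\qquad\|\nabla(u-z)\|_{L^p}\le C\lambda^{1-2/p}\varepsilon\quad\big(\tfrac32\le p\le\infty\big).$$
For $p=\infty$, the last bound is at most $C\varepsilon^{1/2}$. For $p=2\alpha$ it is at most $C\varepsilon$, because $\lambda^{\varepsilon}\to1$. This proves (1.2). ∎

## References

- **[CL]** C.-C. Chen and C.-S. Lin, *Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces*, Comm. Pure Appl. Math. 55 (2002), 728–771.
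- **[CWY]** S.-Y. A. Chang, L. Wang and P. C. Yang, *Regularity of harmonic maps*, Comm. Pure Appl. Math. 52 (1999), 1099–1111.
- **[EL]** J. Eells and L. Lemaire, *A report on harmonic maps*, Bull. London Math. Soc. 10 (1978), 1–68.
- **[GT]** D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[GZ]** R. Gao and M. Zhu, *Spectral and convex geometry of α-harmonic maps and sharp Morse index rigidity*, arXiv:2611.00642.
- **[LMM]** T. Lamm, A. Malchiodi and M. Micallef, *Limits of α-harmonic maps*, J. Differential Geom. 116 (2020), 321–348.
- **[LW]** Y. Li and Y. Wang, *A weak energy identity and the length of necks for a Sacks–Uhlenbeck α-harmonic map sequence*, arXiv:0804.4404.
- **[LZ]** J. Li and X. Zhu, *Energy identity and necklessness for a sequence of Sacks–Uhlenbeck maps to a sphere*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 36 (2019), 103–118.
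- **[MRS]** A. Malchiodi, M. Rupflin and B. Sharp, *Łojasiewicz inequalities near simple bubble trees*, arXiv:2007.07017.
- **[Ro]** A. M. Roberts, *Low energy ε-harmonic maps into the round sphere*, arXiv:2602.10913.
- **[Ru]** M. Rupflin, *Łojasiewicz inequalities for almost harmonic maps near simple bubble trees*, arXiv:2101.05527.
- **[RW]** M. Rupflin and S. Woodward, *A sharp quantitative stability result near infinitely concentrated minimisers*, arXiv:2603.25361.
- **[Sc]** C. Scott, *$L^p$ theory of differential forms on manifolds*, Trans. Amer. Math. Soc. 347 (1995), 2075–2096.
- **[Sh]** B. Sharp, *Low-energy α-harmonic maps into the round sphere*, arXiv:2402.02875.
- **[SU]** J. Sacks and K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981), 1–24.
- **[W]** S. Woodward, *Łojasiewicz estimates for a regularised Baby-Skyrme model*, arXiv:2610.37499.
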